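\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cL{\mathcal L}
\newcommand\eps{\varepsilon}
\newcommand\per{\mathsf{per}}
\newcommand\Hto{\stackrel{\mathrm H}{\to}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On Spectral Inclusion Sets and Finite Toeplitz Matrices:\\
A Short Proof of the $\tau$, $\pi$, and $\tau_1$ Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Chandler-Wilde, Chonchaiya and Lindner [J.~Spectr.\ Theory 14 (2024) 719--804] that encloses the spectrum and pseudospectra of a bi-infinite tridiagonal matrix by means of its square, periodised, or rectangular finite sections. After a change of indices, the direct sum of all sections of a given size is one finite Toeplitz matrix, whose entries are the three diagonals of the original operator. Applying this matrix to a single product vector yields all three families of inclusions. We obtain the original constants, for matrix entries acting on an arbitrary Banach space, and recover the accompanying convergence results.
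\end{abstract}

\noindent{\small\emph{Mathematics Subject Classification.} 47A10 (primary); 47B35, 47B36.\\
\emph{Keywords.} Band matrix, pseudospectrum, lower norm, block Toeplitz matrix.}

\section{Introduction and overview}

One finite section of an infinite matrix may say little about its spectrum. Chandler-Wilde, Chonchaiya \& Lindner \cite{CCL}, building on the thesis \cite{Thesis}, showed that all the sections of size $n$, taken together, say a great deal. They provide inclusion sets for the spectrum and pseudospectra, at the cost of an explicit penalty of order $1/n$ in the pseudospectral parameter. This holds for square sections (the $\tau$ method), periodised sections (the $\pi$ method), and rectangular sections (the $\tau_1$ method), and in the last case the sets always converge. Our purpose is to give a simpler proof of these results.

\subsection{The main idea and its provenance}\label{sec:idea}

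Split a tridiagonal operator as $A=L+D+U$, the sum of its subdiagonal, diagonal, and superdiagonal parts, and let $A_{n,k}$ be its principal submatrix with indices $k+1,\dots,k+n$. The proof rests on the isometric equivalence
\begin{equation}\label{eq:idea}
\bigoplus_{k\in\Z}A_{n,k}\ \cong\ T:=
\begin{pmatrix}
D&U\\ L&D&\ddots\\ &\ddots&\ddots&U\\ &&L&D
\end{pmatrix}_{n\times n},
\end{equation}
which is just a permutation of coordinates. Infinitely many matrices with variable diagonals have become one matrix with constant diagonals, and each interior row of this matrix sums to $A$. So, if $Ax$ is small and the numbers $w_j$ vary slowly and are small at both ends, then $T$ nearly annihilates $(w_1x,\dots,w_nx)$. The triangle inequality makes this quantitative, and a sine wave $w$ gives the required constant. The $\tau_1$ method adds two rows to $T$ and the $\pi$ method adds two corner entries, so the same calculation serves for all three.

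Several ingredients come from \cite{CCL}. Under \eqref{eq:idea} our product vector corresponds to the family of weighted cut-offs used there, and our sine waves are the optimal weights found there. The direct sum appears in the proof of \cite[Proposition 3.1]{CCL}, where it is used to compare open and closed inclusion sets. The change of indices is of the kind familiar from Fell's absorption principle \cite[Theorem 2.5.5]{BO}. What is new, to our knowledge, is to recognise the direct sum as a Toeplitz matrix and to deduce the inclusions from this.

\subsection{The structure of the paper}

We fix notation in \S\ref{sec:not}, state the results in \S\ref{sec:main}, and compare with earlier proofs in \S\ref{sec:rel}. Section~\ref{sec:pre} collects background on pseudospectra, and \S\ref{sec:proof} proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:fin} plays no part in that proof: it deals with a special case of the convergence theorem that the argument in \cite{CCL} does not cover. In \S\ref{sec:ext} we discuss sharpness and extensions.

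\subsection{Key notations}\label{sec:not}

Throughout, $X\neq\{0\}$ is a complex Banach space and $E:=\ell^2(\Z,X)$. Products and direct sums carry the $\ell^2$ norm, $\cL(Y)$ denotes the bounded operators on $Y$, and $M^*$ is the Banach space adjoint of $M$. We write $S_n\Hto S$ if the Hausdorff distance between $S_n$ and $S$ tends to zero.

\paragraph{Lower norms and pseudospectra}
For a bounded operator $M$ put $\nu(M):=\inf_{\|x\|=1}\|Mx\|$. For $M\in\cL(Y)$ it is standard that
\[
\mu(M):=\min\big(\nu(M),\nu(M^*)\big)=1/\|M^{-1}\|,
\]
the right-hand side being zero if $M$ is not invertible. Both $\nu$ and $\mu$ are $1$-Lipschitz in the operator norm. The open and closed pseudospectra are
\[
\spec_\eps M:=\{\lambda\in\C:\mu(M-\lambda I)<\eps\},\qquad
\Spec_\eps M:=\{\lambda\in\C:\mu(M-\lambda I)\le\eps\},
\]
so that $\Spec_0M$ is the spectrum, $\Spec M$.

\paragraph{Tridiagonal operators and their sections}
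Let $A=[a_{i,j}]\in\cL(E)$ be given by
\[
(Ax)_i=\alpha_{i-1}x_{i-1}+\beta_ix_i+\gamma_{i+1}x_{i+1},\qquad i\in\Z,
\]
where $\alpha,\beta,\gamma$ are bounded sequences in $\cL(X)$. The three terms on the right define $(Lx)_i$, $(Dx)_i$, and $(Ux)_i$, and we set
\[
r:=\|\alpha\|_\infty=\|L\|,\qquad s:=\|\gamma\|_\infty=\|U\|.
\]
The adjoint $A^*$ is tridiagonal on $E^*=\ell^2(\Z,X^*)$, with $r$ and $s$ interchanged. For $n\in\N$ and $k\in\Z$ let
\[
A_{n,k}:=[a_{k+i,k+j}]_{1\le i,j\le n},\qquad
A^+_{n,k}:=[a_{k+i,k+j}]_{0\le i\le n+1,\ 1\le j\le n}.
\]
For $|t|=1$, form $A^{\per,t}_{n,k}$ from $A_{n,k}$ by adding $t\alpha_k$ to entry $(1,n)$ and $\bar t\gamma_{k+n+1}$ to entry $(n,1)$.

\subsection{The main results}\label{sec:main}

\paragraph{The inclusion sets}
The sets of the $\tau$ method are
\[
\sigma^n_\eps(A):=\bigcup_{k\in\Z}\spec_\eps A_{n,k},\qquad
\Sigma^n_\eps(A):=\overline{\bigcup_{k\in\Z}\Spec_\eps A_{n,k}}.
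\]
Those of the $\pi$ method, $\pi^{n,t}_\eps(A)$ and $\Pi^{n,t}_\eps(A)$, are defined in the same way from $A^{\per,t}_{n,k}$. For the $\tau_1$ method put $\mu_n(A):=\inf_k\min\big(\nu(A^+_{n,k}),\nu((A^*)^+_{n,k})\big)$ and
\[
\gamma^n_\eps(A):=\{\lambda:\mu_n(A-\lambda I)<\eps\},\qquad
\Gamma^n_\eps(A):=\{\lambda:\mu_n(A-\lambda I)\le\eps\}.
\]

\paragraph{The penalties}
For the $\tau$, $\pi$, and $\tau_1$ methods, respectively, these are
\begin{equation}\label{eq:pen}
\begin{gathered}
\eps_n:=2\inf_{0<\phi<1}\sqrt{\frac{r^2}{\phi}+\frac{s^2}{1-\phi}}\ \sin\frac{\theta_n(\phi)}2,\\
\eps_n':=2(r+s)\sin\frac{\pi}{2n},\qquad
\eps_n'':=2(r+s)\sin\frac{\pi}{2(n+1)}.
\end{gathered}
\end{equation}
Here $\theta_n(\phi)$ is the unique zero in $[\frac{\pi}{2n+1},\frac{\pi}{n+2}]$ (see \S\ref{sec:weight}) of
\begin{equation}\label{eq:F}
F(\theta):=\sin((n+1)\theta)-\sin(n\theta)+\phi(1-\phi)\sin((n-1)\theta).
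\end{equation}
The square root in \eqref{eq:pen} has infimum $r+s$. Hence each penalty is $O(1/n)$ and vanishes only if $r=s=0$.

The following is the main result of \cite{CCL} (Theorem 3.6 and Corollaries 4.5 and 5.4 there). Globevnik's property, recalled in \S\ref{sec:pre}, holds for all Hilbert spaces and all finite-dimensional spaces.

\begin{theorem}[The $\tau$, $\pi$, and $\tau_1$ inclusions]\label{thm:main}
Let $A\in\cL(E)$ be tridiagonal, $n\in\N$, and $|t|=1$.
\begin{enumerate}
\item[\rm(a)] For $\eps>0$, \ $\spec_\eps A\subset\sigma^n_{\eps+\eps_n}(A)$ \ and \ $\spec_\eps A\subset\pi^{n,t}_{\eps+\eps'_n}(A)$.
\item[\rm(b)] For $\eps>0$ and $\eps\ge0$, respectively,
\[
\gamma^n_\eps(A)\subset\spec_\eps A\subset\gamma^n_{\eps+\eps_n''}(A),\qquad
\Gamma^n_\eps(A)\subset\Spec_\eps A\subset\Gamma^n_{\eps+\eps_n''}(A).
\]
\item[\rm(c)] Suppose that $X$ has Globevnik's property and $\eps\ge0$, with $\eps+r+s>0$ if $\dim X=\infty$. Then \ $\Spec_\eps A\subset\Sigma^n_{\eps+\eps_n}(A)$ \ and \ $\Spec_\eps A\subset\Pi^{n,t}_{\eps+\eps'_n}(A)$.
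\end{enumerate}
\end{theorem}

\begin{remark}[A necessary exception]
The case $\eps=r=s=0$, $\dim X=\infty$ is not excluded in \cite{CCL}, but (c) is false there. Take $X=\ell^2(\N)$, $\alpha=\gamma=0$, and let $\beta_k$ be a nilpotent Jordan block of size $|k|+1$, extended by zero. Every section is nilpotent, so $\Sigma^n_0(A)=\Pi^{n,t}_0(A)=\{0\}$. However, a vector that is constant on the block shows that $\nu(\beta_k-I)\le(|k|+1)^{-1/2}$, so $1\in\Spec A$.
\end{remark}

Convergence is deduced from (b) as in \cite[Theorem 1.2]{CCL}.

\begin{theorem}[Convergence of the $\tau_1$ method]\label{thm:conv}
For tridiagonal $A\in\cL(E)$ and $\eps\ge0$, $\Gamma^n_{\eps+\eps''_n}(A)\Hto\Spec_\eps A$ as $n\to\infty$. If $\eps>0$ and $X$ has Globevnik's property, then also $\gamma^n_{\eps+\eps''_n}(A)\Hto\spec_\eps A$.
\end{theorem}

\begin{proof}
By (b), the two sets contain $\Spec_\eps A$ and $\spec_\eps A$, respectively, and both lie in $\Spec_{\eps+\eps''_n}A$. These last sets are compact and decrease to $\Spec_\eps A$, so they converge to it. For the second claim it remains to note that $\spec_\eps A$ is dense in $\Spec_\eps A$. This follows from (G1) and (G2) in \S\ref{sec:pre} if $X$ or $X^*$ is complex uniformly convex, and from Proposition~\ref{prop:fin} otherwise.
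\end{proof}

\begin{remark}[The banded and band-dominated cases]
The remaining convergence theorems, \cite[Theorems 1.3, 1.4, 1.6]{CCL}, follow by the same squeezing. Grouping coordinates into blocks makes any band operator tridiagonal. If $A$ is a norm limit of band operators $A_n$, each written in this form, and $\delta_n:=\|A-A_n\|$, then (b) and the Lipschitz continuity of $\mu$ give
\[
\Spec_\eps A\subset\Gamma^n_{\eps+\delta_n+\eps''_n}(A_n)\subset\Spec_{\eps+2\delta_n+\eps''_n}A,
\]
where the penalty of $A_n$ satisfies $\eps''_n\le2\pi\|A_n\|/(n+1)\to0$. For tridiagonal $A$, absence of spectral pollution in the $\tau$ method means that $\sigma^n_\delta(A)\subset\spec_{\delta+\eta_n}A$ for all $\delta>0$, with $\eta_n\to0$. Then $\sigma^n_{\eps+\eps_n}(A)\subset\Sigma^n_{\eps+\eps_n}(A)\subset\Spec_{\eps+\eps_n+\eta_n}A$, which complements (a) and (c). The $\pi$ method is treated identically.
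\end{remark}

\subsection{Related work}\label{sec:rel}

Soft cut-offs of approximate eigenvectors were used for Schr\"odinger operators by Avron, van Mouche \& Simon \cite{AMS}. The use of rectangular sections goes back to Davies \& Plum \cite{DP} and Hansen \cite{Hansen}. Results of $\tau_1$ type on discrete subsets of $\R^d$ were obtained, independently of \cite{CCL}, by Hege, Moscolari \& Teufel \cite{HMT}; see also Wittig \cite{Wittig}. Chandler-Wilde, Lindner \& Seifert \cite{CLS} extend the $\tau$ and $\tau_1$ methods to Abelian groups, for Hilbert spaces $X$, and recover the constants of \cite{CCL}. Lindner \& Seifert \cite{LSf} extend the $\pi$ method, and Buchinger, Lindner \& Wittig \cite{BLW} treat unbounded operators.

The proofs in \cite{CCL} and these later papers share a plan, described in the introduction of \cite{BLW}. In its most economical form (see, e.g., \cite[Theorems 6.4 and 6.6]{LSf}), one multiplies $x$ by each translate of a weight, estimates the commutator of $A$ with that multiplier, sums the estimates over all translates using Minkowski's inequality, and selects a good translate. The weight is then optimised through an eigenvalue problem. In \cite[\S\S3--5]{CCL} both the estimate and the optimisation are carried out three times.

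With \eqref{eq:idea}, the position $k$ is eliminated before any estimate is made. No commutators or double sums have to be estimated, and all that we use about $L$, $D$, and $U$ is that their sum is $A$ and that $\|L\|\le r$, $\|U\|\le s$. The three optimisations are replaced by one summation by parts. Two small steps below, the Cauchy--Schwarz inequality in \S\ref{sec:end} and the separation of the two corner weights in Proposition~\ref{prop:test}, are used in the same way in \cite[Theorem 6.6]{LSf}.

\section{Direct sums and Globevnik's property}\label{sec:pre}

For any bounded family of operators $M_k$,
\begin{equation}\label{eq:sum}
\nu\Big(\bigoplus_kM_k\Big)=\inf_k\nu(M_k).
\end{equation}
Indeed, $\sum_k\|M_ku_k\|^2\ge\inf_k\nu(M_k)^2\sum_k\|u_k\|^2$, and vectors with one non-zero component give the reverse inequality. Taking adjoints, \eqref{eq:sum} holds also for $\mu$ when $M_k\in\cL(Y)$.

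The rest of this section is not needed for Theorem~\ref{thm:main}(a) or (b). A space $Y$ is \emph{complex uniformly convex} if for each $\eta>0$ there is $\kappa>0$ such that $\|u\|\le1-\kappa$ whenever $\|v\|\ge\eta$ and $\max_{|\zeta|\le1}\|u+\zeta v\|\le1$. As in \cite{CCL}, $Y$ has \emph{Globevnik's property} if $\dim Y<\infty$ or one of $Y$, $Y^*$ is complex uniformly convex. We quote two known facts, on which \cite{CCL} also relies.
\begin{enumerate}
\item[(G1)] If $Y$ has Globevnik's property, $M\in\cL(Y)$, and $\delta>0$, then $\Spec_\delta M=\overline{\spec_\delta M}$ \cite{Glob,Shar}.
\item[(G2)] If $Y$ is complex uniformly convex, then so is $\ell^2(\Z,Y)$ (see, e.g., \cite{Lee}).
\end{enumerate}

\begin{lemma}\label{lem:closed}
Let $X$ have Globevnik's property, let $(M_k)_{k\in\Z}$ be bounded in $\cL(X^n)$, and let $\delta\ge0$, with $\delta>0$ if $\dim X=\infty$. If $\inf_k\mu(M_k-\lambda I)\le\delta$, then $\lambda\in\overline{\bigcup_k\Spec_\delta M_k}$.
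\end{lemma}

\begin{proof}
If $\dim X=\infty$, put $M:=\bigoplus_kM_k$. This acts on a space isometric to $E$, which has Globevnik's property by (G2) applied to $X$ or $X^*$. If $\dim X<\infty$, let $M$ be the limit of a convergent sequence of the $M_k$ along which the infimum is approached. In both cases $\lambda\in\Spec_\delta M$ and $\spec_\delta M\subset\bigcup_k\spec_\delta M_k$, so (G1) gives the result if $\delta>0$. If $\delta=0$, use the continuity of the eigenvalues of a finite matrix.
\end{proof}

\section{The $\tau$, $\pi$, and $\tau_1$ methods: one Toeplitz matrix}\label{sec:proof}

Fix $n\in\N$. So that adjoints need no separate treatment, we allow general corners, as in \cite[\S4]{CCL}. Given $c_k,c_k'\in\cL(X)$ with $\|c_k\|\le r$ and $\|c'_k\|\le s$, let $\widetilde A_{n,k}$ be $A_{n,k}$ with $c_k$ added to entry $(1,n)$ and $c'_k$ added to entry $(n,1)$. The matrices $A^{\per,t}_{n,k}$ are of this form.

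\subsection{Reduction to constant diagonals}

For $\xi=(\xi^1,\dots,\xi^n)\in E^n$, with $\xi^j:=0$ for all other $j$, define $T^+:E^n\to E^{n+2}$ by
\[
(T^+\xi)^j:=L\xi^{j-1}+D\xi^j+U\xi^{j+1},\qquad j=0,\dots,n+1.
\]
Rows $1,\dots,n$ of $T^+$ form the matrix $T$ in \eqref{eq:idea}. Let $\widetilde T$ be $T$ with $C$ added to entry $(1,n)$ and $C'$ to entry $(n,1)$, where $C,C'\in\cL(E)$ are the weighted shifts
\[
(Cx)_{k+1}:=c_kx_{k+n},\qquad (C'x)_{k+n}:=c'_kx_{k+1},\qquad k\in\Z.
\]
Clearly $\|C\|\le r$ and $\|C'\|\le s$.

\begin{lemma}\label{lem:toep}
Up to a permutation of coordinates, the direct sums over $k\in\Z$ of $A_{n,k}$, $\widetilde A_{n,k}$, and $A^+_{n,k}$ are $T$, $\widetilde T$, and $T^+$. Hence, by \eqref{eq:sum},
\[
\inf_k\nu(A_{n,k})=\nu(T),\qquad \inf_k\nu(\widetilde A_{n,k})=\nu(\widetilde T),\qquad \inf_k\nu(A^+_{n,k})=\nu(T^+).
\]
\end{lemma}

\begin{proof}
Put $(J\xi)_k:=(\xi^j_{k+j})_j$. This rearrangement maps $E^n$ isometrically onto $\ell^2(\Z,X^n)$ and, with $j=0,\dots,n+1$, maps $E^{n+2}$ isometrically onto $\ell^2(\Z,X^{n+2})$. Entry $j$ of $A^+_{n,k}(J\xi)_k$ is
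\[
\alpha_{k+j-1}\,\xi^{j-1}_{k+j-1}+\beta_{k+j}\,\xi^j_{k+j}+\gamma_{k+j+1}\,\xi^{j+1}_{k+j+1}
=(L\xi^{j-1}+D\xi^j+U\xi^{j+1})_{k+j},
\]
which is entry $j$ of $(JT^+\xi)_k$. This proves the claim for $T^+$ and $T$. The corners contribute $c_k\xi^n_{k+n}=(C\xi^n)_{k+1}$ to entry $1$ and $c'_k\xi^1_{k+1}=(C'\xi^1)_{k+n}$ to entry $n$, as required for $\widetilde T$.
\end{proof}

For $w\in\R^n$ and $a,b\ge0$ let
\[
Q_{a,b}(w):=a\,w_1^2+\sum_{j=1}^{n-1}(w_{j+1}-w_j)^2+b\,w_n^2 .
\]

\begin{proposition}\label{prop:test}
For every unit vector $w\in\R^n$,
\begin{align}
\nu(T)&\le\nu(A)+r\sqrt{Q_{1,0}(w)}+s\sqrt{Q_{0,1}(w)},\label{eq:t}\\
\nu(\widetilde T)&\le\nu(A)+(r+s)\sqrt{Q_{2,2}(w)},\label{eq:p}\\
\nu(T^+)&\le\nu(A)+(r+s)\sqrt{Q_{1,1}(w)}.\label{eq:t1}
\end{align}
\end{proposition}

\begin{proof}
Extend $w$ by zero. If $x\in E$ is a unit vector, then so is $\xi:=(w_1x,\dots,w_nx)\in E^n$. Since $D=A-L-U$,
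\begin{equation}\label{eq:key}
\boxed{\ (T^+\xi)^j=w_j\,Ax+(w_{j-1}-w_j)\,Lx+(w_{j+1}-w_j)\,Ux.\ }
\end{equation}
Regard the right-hand side as a sum of three vectors indexed by $j$, and apply the triangle inequality. The first vector has norm $\|Ax\|$. The squared coefficients of $Lx$ and of $Ux$ sum to $Q_{1,0}(w)$ and $Q_{0,1}(w)$ over $1\le j\le n$, and both sum to $Q_{1,1}(w)$ over $0\le j\le n+1$. Taking the infimum over $x$ gives \eqref{eq:t} and \eqref{eq:t1}.

In passing from $T$ to $\widetilde T$, the entry $-w_1Lx$ of the second vector becomes $w_nCx-w_1Lx$, whose squared norm is at most $r^2(2w_1^2+2w_n^2)$. So that vector has norm at most $r\sqrt{Q_{2,2}(w)}$. Likewise the entry $-w_nUx$ of the third vector becomes $w_1C'x-w_nUx$, and that vector has norm at most $s\sqrt{Q_{2,2}(w)}$. This gives \eqref{eq:p}.
\end{proof}

\subsection{The weight vector}\label{sec:weight}

We first check that $\theta_n(\phi)$ is well defined. With $\eta:=\phi(1-\phi)\in[0,\frac14]$, the function
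\[
\frac{F(\theta)}{\sin\theta\,\sin n\theta}=\eta\cot\theta+(1-\eta)\cot n\theta-\tan\frac\theta2
\]
is strictly decreasing on $(0,\pi/n)$. At $\theta=\frac{\pi}{2n+1}$ we have $F(\theta)=\eta\sin((n-1)\theta)\ge0$, while at $\theta=\frac{\pi}{n+2}\le\frac\pi3$,
\[
F(\theta)\le\sin\theta-\sin2\theta+\tfrac14\sin3\theta
=\sin\theta\,(\cos\theta-\tfrac12)(\cos\theta-\tfrac32)\le0 .
\]

\begin{lemma}\label{lem:sine}
For each row of the following table, the unit vector $w$ in the direction of $(v_1,\dots,v_n)$ satisfies $Q_{a,b}(w)=4\sin^2(\theta/2)$.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|c|c|c}
\text{\rm method}&(a,b)&\theta&v_j\\\hline
\tau&(\phi,1-\phi)&\theta_n(\phi)&\sin(j\theta)-(1-\phi)\sin((j-1)\theta)\\
\pi&(2,2)&\pi/n&\sin((j-\frac12)\theta)\\
\tau_1&(1,1)&\pi/(n+1)&\sin(j\theta)
\end{array}
\]
\end{lemma}

\begin{proof}
In each row $v_1\ne0$, $v_0=(1-a)v_1$, and $v_{n+1}=(1-b)v_n$. (In the first row the last identity is the equation $F(\theta)=0$.) Moreover $2v_j-v_{j-1}-v_{j+1}=4\sin^2(\theta/2)\,v_j$. Multiplying by $v_j$ and summing,
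\[
4\sin^2\frac\theta2\,\sum_{j=1}^nv_j^2
=v_1(v_1-v_0)+\sum_{j=1}^{n-1}(v_{j+1}-v_j)^2+v_n(v_n-v_{n+1})=Q_{a,b}(v_1,\dots,v_n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

Since $\phi Q_{1,0}+(1-\phi)Q_{0,1}=Q_{\phi,1-\phi}$, the Cauchy--Schwarz inequality gives
\[
r\sqrt{Q_{1,0}}+s\sqrt{Q_{0,1}}\le\sqrt{\frac{r^2}\phi+\frac{s^2}{1-\phi}}\ \sqrt{Q_{\phi,1-\phi}},\qquad0<\phi<1.
\]
Inserting the vectors of Lemma~\ref{lem:sine} into Proposition~\ref{prop:test}, and using Lemma~\ref{lem:toep}, we therefore obtain
\[
\inf_k\nu(A_{n,k})\le\nu(A)+\eps_n,\quad
\inf_k\nu(\widetilde A_{n,k})\le\nu(A)+\eps'_n,\quad
\inf_k\nu(A^+_{n,k})\le\nu(A)+\eps''_n .
\]
Apply these bounds to $A-\lambda I$ and to $A^*-\lambda I$. The penalties do not change, because they are symmetric in $r$ and $s$ (note that $\theta_n(\phi)=\theta_n(1-\phi)$). Further, $(A_{n,k})^*=(A^*)_{n,k}$, and the additions to entries $(1,n)$ and $(n,1)$ in $(\widetilde A_{n,k})^*$ have norms at most $s$ and $r$, as required for $A^*$. Thus, for all $\lambda\in\C$,
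\begin{align}
\inf_k\mu(A_{n,k}-\lambda I)&\le\mu(A-\lambda I)+\eps_n,\label{eq:m1}\\
\inf_k\mu(A^{\per,t}_{n,k}-\lambda I)&\le\mu(A-\lambda I)+\eps'_n,\label{eq:m2}\\
\mu(A-\lambda I)\le\mu_n(A-\lambda I)&\le\mu(A-\lambda I)+\eps''_n.\label{eq:m3}
\end{align}
The first inequality in \eqref{eq:m3} holds because a rectangular section is the restriction of the operator to the vectors supported in $\{k+1,\dots,k+n\}$. Now (a) follows from \eqref{eq:m1} and \eqref{eq:m2}, and (b) from \eqref{eq:m3}, by the definitions of the sets. Part (c) follows from \eqref{eq:m1}, \eqref{eq:m2}, and Lemma~\ref{lem:closed} with $\delta=\eps+\eps_n$ or $\delta=\eps+\eps_n'$.\qed

\section{The finite-dimensional case: open and closed pseudospectra}\label{sec:fin}

In \cite{CCL} the second claim of Theorem~\ref{thm:conv} rests on the assertion that $E$ inherits Globevnik's property from $X$. This fails if $\dim X<\infty$ and neither $X$ nor $X^*$ is complex uniformly convex, for example if $X=\ell^1_2\oplus\ell^\infty_2$. The following result supplies the missing case.

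\begin{proposition}\label{prop:fin}
If $\dim X<\infty$, $A\in\cL(E)$ is tridiagonal, and $\eps>0$, then $\Spec_\eps A=\overline{\spec_\eps A}$.
\end{proposition}

\begin{proof}
Suppose not. After subtracting a multiple of $I$ and scaling, $\|A^{-1}\|=1$ and $\|(A-\lambda I)^{-1}\|\le1$ for $|\lambda|\le\rho$, for some $\rho\in(0,1)$.

We first pass to a limit of translates of $A$, as in the limit operator method \cite{Lindner}. Given $\kappa\in(0,1)$, choose a unit vector $x$ with $\|A^{-1}x\|^2\ge1-\kappa$, and write $y(\lambda):=(A-\lambda I)^{-1}x=\sum_{m\ge0}\lambda^mv^m$, where $v^m:=A^{-m-1}x$. Let $h_i$ be the mean of $\|y_i(\lambda)\|^2$ over $|\lambda|=\rho$, put $e_i:=h_i-\|v^0_i\|^2$, and choose $f_i\in X^*$ of norm one with $f_i(v_i^0)=\|v^0_i\|$. By Cauchy's formula, and by Parseval's identity for $f_i(y_i(\lambda))$,
\[
\rho^{2m}\|v^m_i\|^2\le h_i,\qquad \rho^{2m}|f_i(v^m_i)|^2\le e_i,\qquad m\ge1 .
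\]
Since $\sum h_i\le1$, we have $\sum e_i\le\kappa\sum h_i$. Hence, for some $k$,
\[
0<\sum_i2^{-|i-k|}(h_i+e_i/\kappa)\le6h_k,
\]
as one sees by summing both sides over $k$. Shift the indices so that $k=0$ and rescale $x$ so that $h_0=1$. Then $h_i\le6\cdot2^{|i|}$ and $e_i\le6\kappa\,2^{|i|}$. As $\dim X<\infty$, we may let $\kappa\to0$ along a sequence for which every $v^m_i$, every $f_i$, and every entry of the shifted matrix converges. Keeping the notation, we obtain a tridiagonal matrix $M$ and sequences $v^m\in X^\Z$ with $v_0^0\ne0$ and
\[
Mv^{m}=v^{m-1},\qquad \rho^m\|v_i^m\|\le\|v^0_i\|=f_i(v^0_i),\qquad f_i(v^m_i)=0,\qquad m\ge1,\ i\in\Z.
\]
Let $S$ be the maximal interval of integers that contains $0$ and on which $v^0$ has no zero. Every $v^m$ vanishes at the neighbours of $S$, so these relations persist when $M$ and the $v^m$ are restricted to $S$. We make this restriction.

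Now we count dimensions. For a finite interval $K\subset S$ let
\[
d_m(K):=\dim\operatorname{span}\{v^l|_K:l\ge m\}\le|K|\dim X.
\]
Suppose that $K$ contains all points of $S$ within distance $m$ of some $i\in K$. Then the functional $u\mapsto f_i((M^mu)_i)$ depends only on $u|_K$, and it annihilates $v^l$ for $l>m$ but not for $l=m$. Hence
\begin{equation}\label{eq:drop}
d_m(K)=d_{m+1}(K)+1 .
\end{equation}
If $S$ is finite, this holds for $K=S$ and all $m$, which is impossible. Otherwise $S$ contains an interval of length $N=2^q$, for any $q\ge2$. For $\ell=4,8,\dots,N$, cut it into intervals $K$ of length $\ell$, and put $\Delta_\ell:=\sum_Kd_{\ell/4}(K)$. As \eqref{eq:drop} applies for $m<\ell/2$, we have $d_{\ell/4}(K)=d_{\ell/2}(K)+\ell/4$. Also $d_m(K\cup K')\le d_m(K)+d_m(K')$ for adjacent intervals. Thus $\Delta_\ell\ge\Delta_{2\ell}+N/4$ for $\ell<N$, and so $N\dim X\ge\Delta_4\ge(q-2)N/4$. This is false for large $q$.
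\end{proof}

\section{Sharpness and directions for further work}\label{sec:ext}

\paragraph{The shift operator}
As shown in \cite{CCL}, none of the penalties can be reduced for all $A$. This is quickly seen in our notation. Take $X=\C$, $\alpha=1$, and $\beta=\gamma=0$, so that $1\in\Spec A$. Then
\[
\|(A_{n,k}-I)w\|^2=Q_{1,0}(w),\qquad
\|(A-I)^+_{n,k}w\|^2=\|(A^*-I)^+_{n,k}w\|^2=Q_{1,1}(w).
\]
The matrices of these two forms have the positive eigenvectors $(\sin j\theta)_{j=1}^n$, with $\theta=\frac\pi{2n+1}$ and $\theta=\frac\pi{n+1}$. Their off-diagonal entries are non-positive, so by the Perron--Frobenius theorem the corresponding eigenvalues $4\sin^2(\theta/2)$ are the smallest. These are $\eps_n^2$ (let $\phi\to1$ in \eqref{eq:pen}) and $(\eps_n'')^2$. Further, $A^{\per,-1}_{n,k}$ is unitary, and its spectrum $\{z:z^n=-1\}$ has distance $\eps'_n$ from $1$. So the upper bounds in \eqref{eq:m1}--\eqref{eq:m3} are attained at $\lambda=1$, $t=-1$.

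\paragraph{Other sequence spaces}
Question 3 in \cite[\S9]{CCL} asks for inclusion sets on $\ell^p(\Z,X)$; see \cite[Proposition 6]{LSd} for an earlier localisation result on these spaces. Lemma~\ref{lem:toep} and the identity \eqref{eq:key} hold for every exponent $p\in[1,\infty]$, with products carrying the $\ell^p$ norm. Take $w_j:=\min(j-\frac12,\,n+\frac12-j)$. Its mean is at least $n/4$, so $\|w\|_p\ge n^{1+1/p}/4$. Since $|w_{j+1}-w_j|\le1$ and $w_1=w_n=\frac12$, the second and third vectors in the proof of Proposition~\ref{prop:test} have norms at most $rn^{1/p}$ and $sn^{1/p}$, for all three methods. Using this for $p$ and its conjugate exponent, we see that Theorem~\ref{thm:main}(a) and (b) hold on $\ell^p(\Z,X)$, $1\le p<\infty$, with each penalty replaced by $4(r+s)/n$.

We have not determined the least possible penalties for $p\ne2$, nor for $p=2$ when $r$ and $s$ are prescribed and both positive.

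\end{document}
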